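\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Hessian regularity near a cusp]{Hessian regularity in transmission problems near a point cusp: a short proof and the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bothe, Druet and Haller studied the integrability of second derivatives for elliptic transmission problems whose interface has an axisymmetric cusp. We give a short proof of their main theorem. Meyers' estimate is applied to difference quotients along flows tangent to the interface, and to the difference between the solution and that of a problem without interface. This yields their exponent $dp/(d+p)$ in the plane, for cones, and for $p\le d(d-1)$. In the remaining case their statement is false, and the same proof gives the optimal exponent. We also recover their higher integrability of the gradient, with one threshold for both sides of the interface.
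\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the transmission problem
\begin{align}
\label{P1} -\divv(\kappa\nabla u)&=f\quad\text{in }\Omega\setminus S,\\
\label{P2} [\![-\kappa\nabla u]\!]\cdot\nu=Q,\qquad [\![u]\!]&=0\quad\text{on }S,
\end{align}
in a domain $\Omega\subset\R^d$, $d\ge2$. With $x=(\bar x,x_d)$, the interface is
\[
S=\{x\in\Omega: x_d=\sigma(|\bar x|)\},
\]
and it has a cusp or a conical point at the origin. The part of $\Omega$ below $S$ is $\Omega_1$, and the part above is $\Omega_2$. We ask for which $q$ the Hessian of $u$ is in $L^q$ on both sides, up to the origin. The question is local, so we take $0\in\Omega\subset\{|\bar x|<R_0,\ |x_d|<\sigma(R_0)\}$.

The coefficient equals $\kappa_i$ in $\Omega_i$, where $\kappa_1,\kappa_2$ are Lipschitz fields of symmetric matrices with eigenvalues in $[k_0,k_1]\subset\,]0,\infty[$. We regard both as defined on $\R^d$: extend them, then project onto this convex set of matrices. The case $\kappa_1=\kappa_2$ is included. The weak form of the problem is
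\begin{equation}\label{weak}
\int_\Omega\kappa\nabla u\cdot\nabla\psi\,dx+\int_SQ\psi\,da=\int_\Omega f\psi\,dx\quad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}

\medskip
{\bf Earlier work and the present contribution:}
Transmission problems with a cusp on the outer boundary were treated in \cite{CN}. The closest work on an interior cusp is that of Bothe, Druet and Haller \cite{BDH}, who also survey the literature and the applications. They first differentiate $u$ along one tangent field. They then foliate $\Omega$ by closed hypersurfaces, derive a transmission problem on each leaf, and integrate estimates for these problems over the leaves. Interface sources require a further decomposition of $S$ and an interpolation argument.

Our proof needs no foliation and no regularity theory for transmission problems. At distance $R$ from the tip, and after dilation by $1/R$, the set $\Omega_2$ is a tube of some radius $\ep$. Differentiating along \emph{all} tangent fields bounds $D^2u$ by $\nabla u$, with a weight that degenerates near the tube. Comparison with the problem without tube shows that $\nabla u$ does not concentrate there. H\"older's inequality and a geometric series finish the proof.

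The individual tools are known. Combining a tangential derivative with Meyers' estimate is the idea of \cite[Section 2]{BDH}; we implement it with Nirenberg's difference quotients. Tangent fields and flows are used for closely spaced interfaces in \cite{DX,Kim}. Interface sources are rewritten in divergence form in \cite{Dong}. Comparison with the background solution is standard for inclusions of small volume \cite{CV}, and dyadic rescaling at a singular point is Kondrat'ev's classical device.

\medskip
{\bf Notation and assumptions:}
The profile satisfies:
\begin{enumerate}
\item[(A1)] $\sigma\in C^2(]0,R_0])\cap C([0,R_0])$, $\sigma(0)=0$ and $\sigma'>0$;
\item[(A2)] $\liminf_{\rho\to0+}\sigma'(\rho)\in\,]0,\infty]$;
\item[(A3)] $\theta-1\le\rho\,\sigma''(\rho)/\sigma'(\rho)\le\Lambda$ for some $0<\theta\le1$ and $\Lambda<\infty$.
\end{enumerate}
We speak of a \emph{cone} if $\sigma'$ is bounded. Throughout, $\Omega''\Subset\Omega'\Subset\Omega$ are fixed open sets. We write $A\lesssim B$ if $A\le CB$, with $C$ independent of the solution, the sources and the point $y$ of Section \ref{local}. The notation $A\simeq B$ means $A\lesssim B\lesssim A$. We use the following classical results.
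\begin{enumerate}[(I)]
\item (Meyers \cite{Meyers}.) There is $p_0=p_0(d,k_0,k_1)\in\,]2,\infty]$ with the following property. Let $p_0'<p<p_0$, let $B$ be a ball, and let $\kappa$ be measurable and symmetric with eigenvalues in $[k_0,k_1]$. For $F\in L^p(B)$, the equation $\divv(\kappa\nabla w-F)=0$ has exactly one solution $w\in W^{1,p}_0(B)$, and $\|\nabla w\|_{L^p}\le C(d,p,k_0,k_1)\|F\|_{L^p}$.
\item (Calder\'on--Zygmund \cite[Chapter 9]{GT}.) If moreover $\kappa$ is Lipschitz and $g\in L^p(B)$, the solution $v\in W^{1,p}_0(B)$ of $-\divv(\kappa\nabla v)=g$ satisfies $\|v\|_{W^{2,p}}\le C\|g\|_{L^p}$. Here $C$ depends also on the radius and the Lipschitz constant.
\item (Hardy.) If $1<s<\infty$, $0\le\beta\le1$ and $\beta s<k$, then $\||x|^{-\beta}v\|_{L^s(\R^k)}\le C\|v\|_{W^{1,s}(\R^k)}$.
\item (De Giorgi--Nash \cite[Chapter 8]{GT}.) There is $\alpha_0=\alpha_0(d,k_0,k_1)\in\,]0,1]$ with the following property. Let $Q=0$ and $f\in L^{s_0}(\Omega)$ with $s_0>d/2$. For $0<\lambda<\lambda_0:=\min\{\alpha_0,2-d/s_0\}$, solutions satisfy $\|u\|_{C^\lambda(\Omega'')}\lesssim\|f\|_{L^{s_0}(\Omega)}+\|u\|_{L^2(\Omega')}$.
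\end{enumerate}
Fact (IV) is needed only for Theorem \ref{main2}. A \emph{local weak solution} is a function $u$ that satisfies \eqref{weak} and belongs to $W^{1,s}_{\rm loc}(\Omega)$ for some $s>p_0'$. Finally, set
\[
q_*(p):=\begin{cases}
p^\#:=\dfrac{dp}{d+p}&\text{if $d=2$, or $S$ is a cone, or $p\le d(d-1)$},\\[2ex]
\dfrac{(d-1+\theta)\,p}{p+\theta d}&\text{otherwise},
\end{cases}
\]
and define $q_*(\infty)$ as the limit.

\medskip
{\bf Statement of the results:}

\begin{theo}\label{main}
Assume {\rm(A1)--(A3)} and $\max\{p_0',d/(d-1)\}<p<p_0$. Suppose that $|x|f\in L^p(\Omega)$, and that $Q$ is the trace on $S$ of a function $h$ with $h,\,|x|\nabla h\in L^p(\Omega)$. Then every local weak solution belongs to $W^{1,p}_{\rm loc}(\Omega)$ and to $W^{2,q}(\Omega''\setminus S)$ for all $1\le q<q_*(p)$, and
\[
\|\nabla u\|_{L^p(\Omega'')}+\|D^2u\|_{L^q(\Omega''\setminus S)}\lesssim\big\||x||f|+|h|+|x||\nabla h|\big\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega')}.
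\]
\end{theo}

\begin{theo}\label{main2}
Assume {\rm(A1)--(A3)} and $Q=0$. Let $f\in L^{s_0}(\Omega)$ and $|x|^{\beta_1}f\in L^{s_1}(\Omega)$, where $s_0>d/2$, $s_1>p_0'$ and $0\le\beta_1\le1$. Put $m_0=\min\{p_0,s_1\}$. Define $r_1=\infty$ if $m_0=\infty$, and otherwise
\[
d/r_1=\max\{1-\lambda_0,\ d/m_0+\beta_1-1\}.
\]
Then, for $1\le r<r_1$ and $1\le q<q_*(r_1)$, every local weak solution satisfies
\[
\|\nabla u\|_{L^r(\Omega'')}+\|D^2u\|_{L^q(\Omega''\setminus S)}\lesssim\|f\|_{L^{s_0}(\Omega)}+\||x|^{\beta_1}f\|_{L^{s_1}(\Omega)}+\|u\|_{L^2(\Omega')}.
\]
\end{theo}

\begin{rem}
Theorem \ref{main} compares with \cite[Theorem 1.1]{BDH} as follows.
\begin{enumerate}[(a)]
\item \emph{Our hypotheses on the sources are weaker.} In \cite{BDH}, $|x|f\in L^p$, and $|x|^{\beta_0}Q$ is the trace of some $P\in W^{1,p}(\Omega)$, with $\beta_0=\min\{1,(d-1)/p\}$. By (III), $h=|x|^{-\beta_0}P$ is admissible, with norms bounded by $C\|P\|_{W^{1,p}}$. The other conditions imposed there on $f$ and $Q$ are not needed.

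\item \emph{The exponent needs a correction.} The range $q<p^\#$ is asserted in \cite{BDH} in all cases. We obtain it except for cusps with $d\ge3$ and $p>d(d-1)$. For all such $d$ and $p$ the assertion is false, even for $\kappa=I$ and smooth sources, and $q_*(p)$ is optimal in Theorem \ref{main} (Example \ref{ex1}). The proof of \cite[Proposition 3.6]{BDH} bounds the trace of a function on a sphere by the $L^s(\R^{d-1})$ norm of its gradient alone, which is impossible for $s\ge d-1\ge2$.

\item \emph{Three conventions follow the proofs in \cite{BDH} rather than the wording.} First, the upper bound in (A3) is not listed there, but Lemma 2.1 of that paper uses it with $\Lambda=0$. For $d\ge3$ it cannot be dropped (Example \ref{ex3}); for $d=2$ we do not treat profiles that violate it.

Second, the condition $s>p_0'$ is not listed, but is needed there to apply (I). If $\kappa_1=\kappa_2$, then $s=1$ suffices: subtract the solution given by (I) and apply \cite{Brezis}.

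Third, the trace space is identified there with a Besov space defined by a double integral, and the proofs use the trace norm. The two norms are equivalent for $d=2$ and for cones \cite{JW}. A cusp with $d\ge3$ is not a $(d-1)$-set, and in that case we make no claim for the double-integral norm.
\end{enumerate}
\end{rem}

\begin{rem}
In \cite[Theorem 1.2]{BDH} the gradient threshold is $r_1$ in $\Omega_1$ and a number $r_2\le r_1$ in $\Omega_2$, and the Hessian thresholds are $r_i^\#$. Theorem \ref{main2} contains these assertions, except those on the Hessian for cusps with $d\ge3$ and $r_1>d(d-1)$. In that case the threshold $r_1^\#$ is false in $\Omega_1$ (Example \ref{ex2}). We do not decide whether $q_*(r_1)$ can be exceeded in $\Omega_2$.
\end{rem}

\section{Interface sources and localisation}\label{local}

Let $\phi=\sigma^{-1}$, so that $\Omega_2=\{x\in\Omega:x_d>0,\ |\bar x|<\phi(x_d)\}$. By (A3), $(\rho\sigma')'\ge\theta\sigma'$, and hence $\rho\sigma'\ge\theta\sigma$. Together with (A2) and $\phi''=-\sigma''/(\sigma')^3$, this gives
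\begin{equation}\label{phi}
0<\phi'\lesssim1,\qquad z\phi'(z)\le\phi(z)/\theta,\qquad z^2|\phi''(z)|\lesssim\phi(z).
\end{equation}
In particular, $z^{-1/\theta}\phi(z)$ is nonincreasing. Thus $z^{1/\theta}\lesssim\phi(z)\lesssim z$, and $\phi(z)\simeq\phi(\tilde z)$ whenever $z\simeq\tilde z$.

\medskip
{\bf The interface source.} With $\phi=\phi(x_d)$, define the bounded field
\[
N=\sqrt{1+\phi'^2}\,\Big(\frac{\phi}{|\bar x|}\Big)^{d-2}\,\frac{(\bar x,0)}{|\bar x|}\quad\text{in }\Omega_1\cap\{x_d>0\},\qquad N=0\quad\text{elsewhere}.
\]
Integration along horizontal rays in cylindrical coordinates gives $\int_S\psi\,da=-\int_\Omega N\cdot\nabla\psi\,dx$ for compactly supported $\psi\in W^{1,1}(\Omega)$. In Theorem \ref{main} we have $p'<d$, so $|x|^{-1}\in L^{p'}(\Omega)$ and $h\in W^{1,1}(\Omega)$. Applying the identity to $h\psi$ turns \eqref{weak} into
\begin{equation}\label{eq}
\int(\kappa\nabla u-G)\cdot\nabla\psi\,dx=\int g\psi\,dx,\qquad G:=hN,\quad g:=f+N\cdot\nabla h.
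\end{equation}

\medskip
{\bf The gradient.} For $p_0'<p<p_0$, fact (I) has the usual interior form
\begin{equation}\label{interior}
\|\nabla u\|_{L^p(\Omega'')}\lesssim\|u\|_{L^p(\Omega')}+\|\divv(\kappa\nabla u)\|_{W^{-1,p}(\Omega')}.
\end{equation}
Indeed, on a ball we subtract the solution given by (I). The remainder solves the homogeneous equation. Multiplying by cut-offs and applying (I) finitely many times, we raise the integrability of its gradient to any exponent below $p_0$. Caccioppoli's inequality and local boundedness \cite[Theorem 8.17]{GT} then bound this gradient by the $L^p$ norm of the remainder.

Since $p'<d$, fact (III) gives $\|g\|_{W^{-1,p}}\lesssim\||x|g\|_{L^p}$. So \eqref{eq} and \eqref{interior} prove the assertion on $\nabla u$ in Theorem \ref{main}.

\medskip
{\bf Rescaling.} Fix a small $c>0$. For $y\in\Omega''\setminus\{0\}$ put $R=c|y|$. All the balls $B(y,4R)$ lie in one compact subset of $\Omega'$, and $|x|\simeq|y|$ on each. If such a ball meets $S$, then also $x_d\simeq|y|$ on it, because $|x|\lesssim x_d$ on $S$. In that case put $\ep=\phi(y_d)/y_d$, and otherwise put $\ep=1$. Then
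\begin{equation}\label{eps}
|y|^{1/\theta-1}\lesssim\ep\lesssim1,\qquad\text{and $\ep\simeq1$ for a cone.}
\end{equation}
Replace $u,f,h,\kappa,\phi$ by $R^{-1}u(R\,\cdot)$, $Rf(R\,\cdot)$, $h(R\,\cdot)$, $\kappa(R\,\cdot)$, $R^{-1}\phi(R\,\cdot)$, keeping their names. The equation keeps its form, and $B(y,kR)$ becomes a ball $B_k$ of radius $k$. For any $p\in\,]p_0',p_0[$ set
\[
K:=\|\nabla u\|_{L^p(B_3)}+\|f\|_{L^p(B_3)}+\|h\|_{W^{1,p}(B_3)}.
\]
If $B_4$ misses $S$, then (II) and a cut-off give $\|\nabla u\|_{W^{1,p}(B_1)}\lesssim K$. This implies the local estimates \eqref{unit} and \eqref{unitgrad} below, so in proving them we assume that $B_4$ meets $S$. On $B_3$ we then have, by \eqref{phi},
\begin{equation}\label{tube}
S=\{|\bar x|=\phi(x_d)\},\qquad\phi\simeq\ep,\qquad|\phi'|+|\phi''|\lesssim\ep.
\end{equation}
The length on which the normal to $S$ varies is
\[
\ell:=1\quad\text{if }d=2,\qquad\ell:=(|\bar x|^2+\ep^2)^{1/2}\quad\text{if }d\ge3.
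\]
Note that $\ell+|\nabla\ell|\lesssim1$. In $B_3\setminus S$, the definition of $N$ and \eqref{tube} give
\begin{equation}\label{Gg}
|g|\lesssim|f|+|\nabla h|,\qquad|G|\lesssim(\ep/\ell)^{d-2}|h|\lesssim|h|,\qquad|\nabla G|\lesssim|\nabla h|+|h|/\ell.
\end{equation}

\section{Tangential regularity}

\begin{lemma}\label{flow}
If $X\in C^1_c(B_2;\R^d)$ is tangent to $S$, then $X\cdot\nabla u\in W^{1,p}(B_2)$ and
\[
\|\nabla(X\cdot\nabla u)\|_{L^p(B_2)}\lesssim\big\|(|X|+|\nabla X|)(|\nabla u|+|G|)+|X|(|g|+|\nabla G|)\big\|_{L^p(B_2\setminus S)}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $X$. With $M_t=D\Phi_t$ and $J_t=\det M_t$, put
\[
u_t=u\circ\Phi_t,\qquad\kappa_t=J_tM_t^{-1}(\kappa\circ\Phi_t)M_t^{-\mathsf T},\qquad G_t=J_tM_t^{-1}(G\circ\Phi_t).
\]
Testing \eqref{eq} with $\psi\circ\Phi_{-t}$ and changing variables gives
\[
\int(\kappa_t\nabla u_t-G_t)\cdot\nabla\psi\,dx=\int g\,(\psi\circ\Phi_{-t})\,dx.
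\]
Subtract \eqref{eq} and use $\psi\circ\Phi_{-t}-\psi=-\int_0^t(X\cdot\nabla\psi)\circ\Phi_{-s}\,ds$. We find that $u_t-u\in W_0^{1,p}(B_2)$ solves $\divv(\kappa\nabla(u_t-u)-F_t)=0$, where
\[
F_t=(\kappa-\kappa_t)\nabla u_t+(G_t-G)-X\int_0^tJ_s\,(g\circ\Phi_s)\,ds.
\]
The flow preserves each side of $S$. Hence $|\kappa\circ\Phi_t-\kappa|\lesssim|\Phi_t-{\rm id}|$, and $G\circ\Phi_t-G=\int_0^t(X\cdot\nabla G)\circ\Phi_s\,ds$ on each side. Moreover, $\Phi_t={\rm id}+tX+o(t)$ in $C^1$, and $v\circ\Phi_t\to v$ in $L^p$ for every $v\in L^p$. Therefore $\limsup_{t\to0+}\|F_t\|_{L^p}/t$ is bounded by the right-hand side of the claim. By (I), so is $\limsup_{t\to0+}\|\nabla(u_t-u)\|_{L^p}/t$. Since $(u_t-u)/t\to X\cdot\nabla u$ in $L^p$, weak compactness finishes the proof.
\end{proof}

\begin{prop}\label{hess}
For $0\le\gamma\le1$,
\[
\|\ell^{1-\gamma}D^2u\|_{L^p(B_1\setminus S)}\lesssim K+\big\|\ell^{-\gamma}(|\nabla u|+|h|)\big\|_{L^p(B_2)}.
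\]
In particular, $\|D^2u\|_{L^p(B_1\setminus S)}\lesssim K$ if $d=2$.
\end{prop}

\begin{proof}
Lemma \ref{flow}, for fields supported away from $S$, shows that $u\in W^{2,p}_{\rm loc}(B_2\setminus S)$. Define
\[
n=\frac{(1,\,-x_1\phi'/\phi)}{|(1,\,-x_1\phi'/\phi)|}\quad\text{if }d=2,\qquad
n=\frac{2\phi\,(\bar x,\,-\phi\phi')}{(|\bar x|^2+\phi^2)\sqrt{1+\phi'^2}}\quad\text{if }d\ge3.
\]
On $S$ this $C^1$ field is a unit normal. By \eqref{tube}, $|n|\lesssim1$ and $|\nabla n|\lesssim1/\ell$ in $B_3$.

Let $P=n\otimes n$ and $\Pi=I-P$, and fix a cut-off $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. The fields $X_j=\zeta\ell^{1-\gamma}\Pi e_j$, $j=1,\dots,d$, are tangent to $S$ and satisfy $|X_j|\lesssim\ell^{1-\gamma}$ and $|\nabla X_j|\lesssim\ell^{-\gamma}$. By Lemma \ref{flow}, \eqref{Gg} and the product rule, $\ell^{1-\gamma}(D^2u)\Pi$ obeys the claimed bound. So does $\ell^{1-\gamma}\kappa:D^2u$, because the equation gives $|\kappa:D^2u|\lesssim|g|+|\nabla G|+|\nabla u|$ off $S$.

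These two quantities control the Hessian. For a symmetric matrix $H$,
\[
H-PHP=H\Pi+(H\Pi)^{\mathsf T}P,\qquad PHP=(Hn\cdot n)\,n\otimes n.
\]
Ellipticity gives $k_0|PHP|\le|\kappa:PHP|$, and hence $|H|\lesssim|H\Pi|+|\kappa:H|$.
\end{proof}

\section{Removing the tube}

For $d\ge3$ it remains to estimate $\ell^{-\gamma}(|\nabla u|+|h|)$. Extend $v\in W^{1,s}(B_3)$ to $\R^d$ and apply (III) on the hyperplanes $x_d={\rm const}$. As $\ell\ge|\bar x|$, we get
\begin{equation}\label{hardy}
\|\ell^{-\gamma}v\|_{L^s(B_3)}\lesssim\|v\|_{W^{1,s}(B_3)}\qquad\text{if $0\le\gamma\le1$ and $\gamma s<d-1$.}
\end{equation}
This handles $h$. The next result says that $\nabla u$ obeys the same bound, although it jumps across $S$.

\begin{prop}\label{compare}
If $d\ge3$, $0\le\gamma\le1$ and $\gamma p<d-1$, then $\|\ell^{-\gamma}\nabla u\|_{L^p(B_2)}\lesssim K$.
\end{prop}

\begin{proof}
Subtracting a constant, we may assume $\|u\|_{W^{1,p}(B_3)}\lesssim K$. Fix $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Let $v\in W^{1,p}_0(B_3)$ solve the problem without interface
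\[
-\divv(\kappa_1\nabla v)=\eta g+(G-\kappa\nabla u)\cdot\nabla\eta-\divv(u\,\kappa_1\nabla\eta).
\]
The right-hand side has $L^p$ norm $\lesssim K$, so $\|v\|_{W^{2,p}(B_3)}\lesssim K$ by (II). Testing \eqref{eq} with $\eta\psi$ shows that $w=\eta u-v\in W_0^{1,p}(B_3)$ solves
\begin{equation}\label{w}
\divv(\kappa\nabla w-F)=0,\qquad F=\eta G+(\kappa-\kappa_1)(u\nabla\eta-\nabla v).
\end{equation}
The factor $\kappa-\kappa_1$ vanishes outside the tube, and $\ell\simeq\ep$ inside it. Since $d-2\ge\gamma$, \eqref{Gg} yields
\[
|F|\lesssim\ep^\gamma\ell^{-\gamma}(|h|+|u|+|\nabla v|).
\]
By (I) and \eqref{hardy}, $\|\nabla w\|_{L^p}\lesssim\|F\|_{L^p}\lesssim\ep^\gamma K$. In $B_2$ we have $u=v+w$ and $\ell\ge\ep$. Hence, by \eqref{hardy} again,
\[
\|\ell^{-\gamma}\nabla u\|_{L^p(B_2)}\le\|\ell^{-\gamma}\nabla v\|_{L^p}+\ep^{-\gamma}\|\nabla w\|_{L^p}\lesssim K.\qedhere
\]
\end{proof}

Put $\mu_q=0$ if $d=2$, and $\mu_q=\max\{0,1-(d-1)/q\}$ if $d\ge3$. We claim that
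\begin{equation}\label{unit}
\|D^2u\|_{L^q(B_1\setminus S)}\lesssim\ep^{-\mu}K\qquad\text{for $1\le q<p$ and $\mu>\mu_q$.}
\end{equation}
For $d=2$ this follows from Proposition \ref{hess}. For $d\ge3$, let $1/t=1/q-1/p$. Take $\gamma=1$ if $p<d-1$, and $\gamma$ slightly below $(d-1)/p$ otherwise. In both cases $(1-\gamma-\mu)t<d-1$, so $\ell^{\gamma+\mu-1}$ is bounded in $L^t(B_1)$ uniformly in $\ep$. H\"older's inequality and Propositions \ref{hess} and \ref{compare} give
\[
\|D^2u\|_{L^q}\le\ep^{-\mu}\,\|\ell^{\gamma+\mu-1}\|_{L^t}\,\|\ell^{1-\gamma}D^2u\|_{L^p}\lesssim\ep^{-\mu}K,
\]
which is \eqref{unit}. We now return to the original variables.

\begin{lemma}\label{sum}
Let $a>0$, and suppose that $K\le M|y|^{-a}$ for all $y\in\Omega''\setminus\{0\}$. Then $\|D^2u\|_{L^q(\Omega''\setminus S)}\lesssim M$ for $1\le q<\min\{p,q_*(d/a)\}$.
\end{lemma}

\begin{proof}
Undoing the dilation in \eqref{unit} gives
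\[
\|D^2u\|_{L^q(B(y,R)\setminus S)}\lesssim M|y|^{d/q-1-a}\ep^{-\mu}.
\]
Each set $\Omega''\cap\{2^{-j-1}<|x|\le2^{-j}\}$ is covered by a bounded number of these balls, with centres in the set. By \eqref{eps}, the sum over $j$ converges for $\mu$ close to $\mu_q$, provided that
\[
d/q-1-a>(1/\theta-1)\mu_q.
\]
For a cone, $d/q-1-a>0$ is enough. So for $d=2$ and for cones the condition is $q<d/(1+a)$. In the other cases it is
\[
q<\min\Big\{\frac d{1+a},\ \frac{d-1+\theta}{1+\theta a}\Big\}.
\]
The minimum is the first entry if $a\ge1/(d-1)$, and the second otherwise. In every case the threshold is $q_*(d/a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the original variables,
\[
K\lesssim|y|^{-d/p}\,\big\||\nabla u|+|x||f|+|h|+|x||\nabla h|\big\|_{L^p(B(y,3R))}.
\]
The gradient was estimated in Section \ref{local}. Since $q_*(p)<p$, Lemma \ref{sum} with $a=d/p$ completes the proof.
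\end{proof}

\section{Higher integrability}

This section proves Theorem \ref{main2}, so $h=0$. We need the gradient estimate at a regular interface. Let $b$ be a ball of radius $\varrho\le1$, and suppose that $S\cap2b$ is empty or a $C^2$ graph with slope $\lesssim1$ and curvature $\lesssim1/\varrho$. If $w\in W^{1,2}(2b)$ solves $\divv(\kappa\nabla w-F)=0$, then
\begin{equation}\label{DK}
\|\nabla w\|_{L^r(b)}\lesssim\varrho^{-1}\|w\|_{L^r(2b)}+\|F\|_{L^r(2b)}\qquad(2\le r<\infty).
\end{equation}
After flattening, this is the local form of \cite[Theorem 2.2]{DK}; see the end of Section 2 there.

\begin{lemma}\label{grad}
Let $1\le r<\infty$, $1/r\ge1/p-1/d$ and $0<\delta<1$. In the rescaled variables,
\begin{equation}\label{unitgrad}
\|\nabla u\|_{L^r(B_1)}\lesssim\ep^{-\delta}K.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=2$. The functions $\Pi\nabla u$ and $n\cdot\kappa\nabla u$ do not jump across $S$, so by Proposition \ref{hess} their $W^{1,p}(B_1)$ norms are $\lesssim K$. They control $\nabla u$ pointwise, and Sobolev's embedding gives \eqref{unitgrad}.

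Let $d\ge3$, and write $u=v+w$ in $B_2$ as in Proposition \ref{compare}. Sobolev's embedding gives $\|\nabla v\|_{L^r}+\|F\|_{L^r}\lesssim K$, and $F$ now vanishes outside $\Omega_2$. If $r\le\max\{p,2\}$, then (I) suffices. Otherwise $w\in W^{1,2}_0(B_3)$ by (I). Following Moser, we test \eqref{w} with $\min\{|w|,k\}^{r-2}w$. For $W=\min\{|w|,k\}^{r/2-1}|w|$, Young's and H\"older's inequalities give
\[
\|\nabla W\|_{L^2}^2\lesssim\int|F|^2W^{2-4/r}\,dx\lesssim K^2\,\|W\|_{L^2(B_3\cap\Omega_2)}^{2-4/r}.
\]
Put $\gamma=1-\delta$ and $Y=\|\ell^{-\gamma}W\|_{L^2(B_3)}$. By \eqref{hardy}, $Y\lesssim\|\nabla W\|_{L^2}$, while $\|W\|_{L^2(B_3\cap\Omega_2)}\lesssim\ep^\gamma Y$. Hence $Y^{2/r}\lesssim\ep^{\gamma(1-2/r)}K$. Letting $k\to\infty$ and using $\ell\ge\ep$, we obtain
\[
\|w/\ell\|_{L^r(B_3)}\le\ep^{2\gamma/r-1}\lim_{k\to\infty}Y^{2/r}\lesssim\ep^{-\delta}K.
\]
Since $\ell$ is Lipschitz, we can cover $B_1$ by balls $b=B(x,c_1\ell(x))$, with $c_1$ small, whose doubles lie in $B_2$ and have bounded overlap. By \eqref{tube}, estimate \eqref{DK} applies on each of them. Summing its $r$-th powers gives $\|\nabla w\|_{L^r(B_1)}\lesssim\ep^{-\delta}K$.
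\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $m_0=\infty$, apply Theorem \ref{main} with large $p$, together with (IV). Otherwise let $M$ be the right-hand side of the claimed estimate, and take $p_0'<p<m_0$. Apply \eqref{interior} on $B_3\Subset B_4$ to $u$ minus its value at the centre. With (IV) and H\"older's inequality, this gives
\[
K\lesssim M\big(|y|^{\lambda-1}+|y|^{1-\beta_1-d/s_1}\big)\qquad\text{for every }\lambda<\lambda_0.
\]
Thus $K\lesssim M|y|^{-a}$ for every $a>d/r_1$.

We have $1/r_1\ge1/m_0-1/d$, and so $q_*(r_1)\le m_0$. We may therefore choose $p$ so close to $m_0$ that $q<p$ and $1/r\ge1/p-1/d$. For $a$ close to $d/r_1$, Lemma \ref{sum} bounds the Hessian. Lemma \ref{grad} gives $\|\nabla u\|_{L^r(B(y,R))}\lesssim M|y|^{d/r-a}\ep^{-\delta}$. For $a<d/r$ and small $\delta$, these bounds are summable over the same covering.
\end{proof}

\appendix
\section{Counterexamples}

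Here $d\ge3$, and $\Omega$ is a small ball centred at the origin.

\begin{exam}\label{ex1}
Let $\kappa=I$, so that $p_0=\infty$. Take $\sigma(\rho)=\rho^\theta$ with $\theta<1$, $f=0$, and $Q=x_d^\beta$ with $-d/p<\beta\le1$. Theorem \ref{main} applies with $h=\chi(x/|x|)x_d^\beta$, for a smooth angular cut-off $\chi$ supported in $\{x_d>0\}$. Let $u$ be the solution given by (I).

Away from the tip, $u$ is piecewise $W^{2,p}$ and $\nabla u$ jumps by $\pm Q\nu$. So, for almost every $z>0$, the jump of $\partial_1u(\cdot,z)$ across the sphere $|\bar x|=\phi(z)$ is $\pm z^\beta x_1/(\phi\sqrt{1+\phi'^2})$. This function has mean zero. Apply the trace and Poincar\'e inequalities to $\partial_1u(\cdot,z)$ in the ball $|\bar x|<\phi$ and in the shell $\phi<|\bar x|<2\phi$, which is connected because $d\ge3$. They give
\[
z^{\beta q}\phi^{d-2}\lesssim\phi^{q-1}\int_{\{|\bar x|<2\phi,\ |\bar x|\ne\phi\}}|D^2u(\bar x,z)|^q\,d\bar x.
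\]
Since $\phi=z^{1/\theta}$, integration in $z$ shows that, near the tip,
\[
D^2u\notin L^q\qquad\text{for}\quad q\ge\frac{d-1+\theta}{1-\theta\beta}.
\]
Letting $\beta\downarrow-d/p$ shows that $q_*(p)$ cannot be increased when $p>d(d-1)$.

For $\beta=1$ the source $Q=x_d$ is smooth and meets the hypotheses of \cite[Theorem 1.1]{BDH} for every $p$, with either norm. The threshold above tends to $d-1$ as $\theta\to0$, whereas $p^\#>d-1$ for $p>d(d-1)$. For instance, $d=3$ and $\theta=1/5$ give $D^2u\notin L^{11/4}$, while that theorem would give every $q<3$.
\end{exam}

\begin{exam}\label{ex2}
The same obstruction occurs with $Q=0$. Let $\sigma(\rho)=\sqrt\rho$, $\kappa_1=I$ and $\kappa_2=kI$ with $k\ne1$. With $\phi=\max\{x_d,0\}^2$, put $u=x_1$ in $\Omega_2$, and
\[
u=x_1\Big[1+\omega\,\Big(1-\frac{\phi^{d-1}}{|\bar x|^{d-1}}\Big)\Big]\quad\text{in }\Omega_1,\qquad\omega(x_d)=\frac{k-1}{(d-1)(1+\phi'^2)}.
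\]
Then $u$ is Lipschitz, and the choice of $\omega$ makes the conormal flux continuous on $S$. On each side $u$ is harmonic in $\bar x$, so $f=0$ in $\Omega_2$ and $f=-\partial_d^2u$ in $\Omega_1$. This function is bounded, because $\omega\in C^{1,1}$ and $|(\omega\phi^{d-1})''|\lesssim\phi^{d-2}$.

By homogeneity, the integral of $|D_{\bar x}^2u|^q$ over the shell $\phi<|\bar x|<2\phi$ is comparable to $\phi^{d-1-q}$. Hence $D^2u\notin L^{d-1/2}$ in $\Omega_1$. As $k\to1$, however, we may let $p_0\to\infty$ by \cite{Meyers}, and hence $\alpha_0\to1$. Then $r_1^\#\to d$.
\end{exam}

\begin{exam}\label{ex3}
Let $\kappa=I$, $f=0$ and $Q=x_d$. Choose a smooth convex profile with $1\le\sigma'\le2$, whose slope increases by $2^{-j}$ on $[2^{-j},2^{-j}+\delta_j]$ and is constant between these intervals. It satisfies (A1), (A2) and the lower bound in (A3) with $\theta=1$, and both sides of $S$ are Lipschitz domains near the tip.

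Suppose that $D^2u\in L^q$ on both sides for some $2<q<d$. Then the jump $\pm x_d\nu$ of $\nabla u$ lies in $W^{1-1/q,q}(S)$ near the tip. The $j$-th bend contributes at least $c_j\delta_j^{2-q}$ to the $q$-th power of its seminorm, with $c_j>0$ independent of the small numbers $\delta_i$. This is a contradiction if $\delta_j\to0$ fast enough.
\end{exam}

\end{document}
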